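\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\rr}{\mathsf r}
\newcommand{\Nark}{\mathsf N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Unbounded Davenport Excess in Fixed Rank]{A Short Proof that the Davenport Excess Is Unbounded in Every Rank at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Davenport constant $\DD(G)$ of a finite abelian group $G$ with invariant factors $n_1,\ldots,n_r$ is at least $\DD^*(G)=1+\sum_{i=1}^r(n_i-1)$. Wang recently proved that $\DD(G)-\DD^*(G)$ is unbounded in every fixed rank $r\ge5$, which refutes conjectures of Gao--Geroldinger and Narkiewicz--\'Sliwa. We give a short, self-contained proof of this theorem, for the same groups and with the same bound. It uses five unit vectors and the vectors $(1,1,1,0,0)$ and $(1,1,1,1,1)$, and it consists in checking that a sum of five integers is odd. The same method proves Wang's bound for a second family of groups and extends it from rank eight to rank seven.
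\end{abstract}

\maketitle

\section{Introduction}

The Davenport constant $\DD(G)$ of a finite abelian group $G$ is the least $\ell$ such that any $\ell$ elements of $G$, repetitions allowed, include a nonempty selection with sum zero. Its study goes back to Rogers \cite{Rogers63}. When $G$ is the class group of a number field, it measures how many prime ideal factors an irreducible integer can have; see \cite{GG06,GHK06}.

Write $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$, so that $G$ has rank $\rr(G)=r$. Then
$$\DD(G)\ge\DD^*(G):=1+\sum_{i=1}^r(n_i-1),$$
with equality for $p$-groups and for $r\le2$ \cite{Olson69}. The inequality is strict for Baayen's group $C_2^4\oplus C_6$ \cite{vEB69} and for the group $C_3^3\oplus C_6$ of Geroldinger and Schneider \cite{GS92}. Two conjectures predicted that the gap is nevertheless always small. The second concerns the first Narkiewicz constant $\Nark_1(G)$, defined in Section~\ref{sec:narkiewicz}, and implies the first.

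\begin{conjecture}[Gao--Geroldinger, {\cite[Conjecture~3.7]{GG06}}]\label{conj:GG}
For $G$ as above, $\DD(G)\le n_1+\cdots+n_r$.
\end{conjecture}

\begin{conjecture}[Narkiewicz--\'Sliwa, \cite{NS82}]\label{conj:NS}
For $G$ as above, $\Nark_1(G)=n_1+\cdots+n_r$.
\end{conjecture}

Wang \cite{Wang26} disproved both by showing that $\DD(G)-\DD^*(G)$ is unbounded in each rank $r\ge5$. More precisely, \cite[Theorems~3.6 and~3.1]{Wang26} state that this difference is at least $m$ for the groups
\begin{align*}
F_{m,r}&=C_m^{r-4}\oplus C_{3m}^3\oplus C_{6m}\qquad(r\ge5),\\
G_{m,r}&=C_m^{r-5}\oplus C_{2m}^4\oplus C_{6m}\qquad(r\ge8).
\end{align*}
Subsequent papers treat groups of growing rank \cite{Liu26}, groups of rank three \cite{PRT26}, and the groups $C_n^r$ \cite{GGWZ26}. We know of no other proof of Wang's theorem.

Here we prove both bounds by a shorter route. Wang's proof for $F_{m,5}$ takes as unknowns the seven multiplicities in a zero-sum subsequence. It derives five congruences for them by elimination, rounds them with a system of floors and ceilings to remove $m$, and then solves four equations in seven unknowns over $\FF_3$ under a parity condition. We keep Wang's groups and list of multiplicities, but use different terms, which come from the integer vectors
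$$e_1,\ \ldots,\ e_5,\qquad e_1+e_2+e_3,\qquad e_1+e_2+e_3+e_4+e_5.$$
We never solve for the multiplicities. We look only at the sum of a subsequence in $\ZZ^5$. If this sum vanishes in the group, it is $m$ times an integer vector whose entries lie in intervals of length at most three. The entries can then be read off from their residues modulo $3$, and their total turns out to be odd, although it has to be even. The rounding step and the linear system both disappear. For $G_{m,r}$ the same method needs no lemma on zero sums in $\FF_2^4$, and it also covers $r=7$.

The idea of dilating a lattice of relations by a factor $m$ comes from \cite[Theorem~3.3]{Wang26}, where the resulting rank is the number of distinct terms. Dilation was used earlier for Cayley digraphs \cite{AFP16}. Fixed integer vectors with growing multiplicities are also familiar from lower bounds for the Erd\H{o}s--Ginzburg--Ziv constant \cite{Elsholtz04}. Our proofs use no result from these papers. Wang's paper also contains the upper bound $\DD(G)\le\frac{16}{5}\rr(G)\exp(G)$, which is independent of the disproofs and is not treated here.

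Section~\ref{sec:notation} fixes notation. Section~\ref{sec:construction} proves the two bounds and refutes Conjecture~\ref{conj:GG}, and Section~\ref{sec:narkiewicz} refutes Conjecture~\ref{conj:NS}.

\section{Notation and preliminaries}\label{sec:notation}

We put $C_n=\ZZ/n\ZZ$ and write $e_1,\ldots,e_k$ for the standard basis of $\ZZ^k$. A \emph{sequence} over an abelian group is a finite multiset of its elements. As in \cite{GG06}, sequences are written multiplicatively, so $g^t$ stands for $t$ copies of $g$. The length and the sum of a sequence $S$ are denoted by $|S|$ and $\sigma(S)$, and $T\mid S$ means that $T$ is a subsequence of $S$. Homomorphisms act on sequences term by term. We call $S$ \emph{zero-sum free} if $\sigma(T)\ne0$ for all nonempty $T\mid S$.

For a finite abelian group $G$, the greatest length of a zero-sum free sequence over $G$ is $\dd(G)=\DD(G)-1$. If $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $n_1\mid\cdots\mid n_r$, put $\dd^*(G)=\sum_{i=1}^r(n_i-1)$. Factors $n_i=1$ do not affect this sum and may be allowed. The \emph{Davenport excess} is
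$$\delta(G)=\DD(G)-\DD^*(G)=\dd(G)-\dd^*(G).$$

Appending $m-1$ copies of a generator of $C_m$ to a zero-sum free sequence over $G$ gives a zero-sum free sequence over $C_m\oplus G$. When $m\mid n_1$, we also have $\dd^*(C_m\oplus G)=\dd^*(G)+m-1$. Therefore
\begin{equation}\label{eq:pad}
\delta(C_m\oplus G)\ge\delta(G)\qquad\text{if }m\mid n_1.
\end{equation}

\section{Disproof of Conjecture~\ref{conj:GG}}\label{sec:construction}

The first subsection contains the whole disproof. The second, which is independent of it, deals with the groups $G_{m,r}$.

\subsection{Unbounded excess in rank at least five}

\begin{theorem}[Wang]\label{thm:five}
For all integers $m\ge1$ and $r\ge5$, the group $F_{m,r}=C_m^{r-4}\oplus C_{3m}^3\oplus C_{6m}$ satisfies $\delta(F_{m,r})\ge m$.
\end{theorem}

The proof rests on a statement about five integers.

\begin{lemma}\label{lem:odd}
Let $c,d$ be real numbers with $0\le c\le2$ and $c\le d\le c+2$. Let $x,y_1,y_2,z_1,z_2$ be integers, not all zero, such that
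\begin{gather}
d\le x<d+3,\qquad d\le y_i<d+2,\qquad c\le z_i<c+3\qquad(i=1,2),\label{eq:intervals}\\
x\equiv0,\qquad y_1\equiv-y_2\equiv z_1\equiv-z_2\pmod 3.\label{eq:residues}
\end{gather}
Then $s=x+y_1+y_2+z_1+z_2$ is odd.
\end{lemma}

\begin{proof}
Note that $0\le y_i<6$, because $0\le d\le4$.

Suppose that $3\mid y_1$. Then all five integers are multiples of $3$, so \eqref{eq:intervals} gives $x=y_1=y_2$ and $z_1=z_2$. If $y_1=0$, then $c=d=0$ and all five vanish, which is excluded. Hence $y_1=3$ and $s=9+2z_1$.

Suppose that $3\nmid y_1$. Then each of the pairs $\{y_1,y_2\}$ and $\{z_1,z_2\}$ represents both nonzero residues modulo $3$. Since $|y_1-y_2|<2$, the first pair is $\{1,2\}$ or $\{4,5\}$.
\begin{itemize}
\item If it is $\{1,2\}$, then $0<d\le1$, and so $0\le c\le1$. Hence $x=3$, $\{z_1,z_2\}=\{1,2\}$, and $s=9$.
\item If it is $\{4,5\}$, then $3<d\le4$, and so $1<c\le2$. Hence $x=6$, $\{z_1,z_2\}=\{2,4\}$, and $s=21$.\qedhere
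\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By \eqref{eq:pad} we may take $r=5$. Define the homomorphism $\varphi:\ZZ^5\to C_m\oplus C_{3m}^3\oplus C_{6m}$ by
$$\varphi(w)=(w_2;\ \ w_1,\ w_2+w_3,\ w_2-w_4;\ \ w_1+w_2+w_3+w_4+w_5),$$
and consider the following sequence over $\ZZ^5$:
$$S=e_1^{3m-1}\,e_2^{2m-1}\,e_3^{2m-1}\,e_4^{3m-1}\,e_5^{3m-1}\,(e_1+e_2+e_3)^{2m}\,(e_1+\cdots+e_5)^{2m}.$$
Since $|S|=17m-5=\dd^*(F_{m,5})+m$, it is enough to show that $\varphi(S)$ is zero-sum free.

Let $T\mid S$ be nonempty, so that $w=\sigma(T)$ is a nonzero vector, and assume that $\varphi(w)=0$. Read from left to right, the entries of $\varphi(w)$ show that $m$ divides $w_2,w_1,w_3,w_4,w_5$. Write $w=m(x,y_1,y_2,z_1,z_2)$ and $s=x+y_1+y_2+z_1+z_2$. Then
$$x\equiv y_1+y_2\equiv y_1-z_1\equiv0\pmod3,\qquad s\equiv0\pmod6.$$
In particular $3\mid z_1+z_2$, and \eqref{eq:residues} holds.

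Define real numbers $c,d$ by letting $cm$ be the number of copies of $e_1+\cdots+e_5$ in $T$ and $(d-c)m$ the number of copies of $e_1+e_2+e_3$. Then $0\le c\le2$ and $c\le d\le c+2$. These terms contribute $m(d,d,d,c,c)$ to $w$. The unit vectors add nonnegative amounts less than $3m,2m,2m,3m,3m$ to the five coordinates, so \eqref{eq:intervals} holds too. By Lemma~\ref{lem:odd}, $s$ is odd, which contradicts $6\mid s$.
\end{proof}

\begin{corollary}[Wang]\label{cor:unbounded}
For each $r\ge5$, both $\delta(G)$ and $\DD(G)-\sum_{i=1}^rn_i$ are unbounded above on the groups $G$ of rank $r$. Thus Conjecture~\ref{conj:GG} fails in each such rank, and no function of the rank bounds the Davenport excess.
\end{corollary}

\begin{proof}
For $m\ge2$, the group $G=F_{m,r}$ has rank $r$, and
$$\DD(G)-\sum_{i=1}^rn_i=\delta(G)-r+1\ge m-r+1.$$
Now let $m\to\infty$.
\end{proof}

\begin{remark}
For $m=1$, our sequence is related to Wang's by an exchange of one term. In the notation of the proof of \cite[Theorem~3.6]{Wang26}, replace the term $g_4$ of $S_1$ by $-\sigma(S_1)=g_3-g_4$. The result is our $\varphi(S)$ up to an automorphism of $C_3^3\oplus C_6$, with $e_1,\ldots,e_5$ corresponding to $g_1,\ g_5,\ g_3-g_4,\ g_3,\ g_7$.
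\end{remark}

\subsection{A second family, in rank at least seven}

For $r\ge8$, the next result is \cite[Theorem~3.1]{Wang26}.

\begin{theorem}\label{thm:seven}
For all integers $m\ge1$ and $r\ge7$, the group $G_{m,r}=C_m^{r-5}\oplus C_{2m}^4\oplus C_{6m}$ satisfies $\delta(G_{m,r})\ge m$.
\end{theorem}

\begin{proof}
By \eqref{eq:pad} we may take $r=7$. Define $\psi:\ZZ^7\to C_m^2\oplus C_{2m}^4\oplus C_{6m}$ by
$$\psi(w)=(w_1,\ w_2;\ \ w_1+w_2+w_3,\ w_1-w_4,\ w_2-w_5,\ w_3-w_6;\ \ w_1+\cdots+w_6-w_7),$$
and put
$$S=e_1^{2m-1}\cdots e_6^{2m-1}\,e_7^{4m-1}\,(e_1+e_2+e_3+e_7)^m.$$
As $|S|=17m-7=\dd^*(G_{m,7})+m$, it is enough to show that $\psi(S)$ is zero-sum free.

Let $T\mid S$ satisfy $\psi(\sigma(T))=0$. Reading the entries from left to right as before, we get $\sigma(T)=m(x_1,x_2,x_3,y_1,y_2,y_3,z)$ with integers satisfying
$$x_1+x_2+x_3\equiv0,\quad x_i\equiv y_i\pmod2,\qquad z\equiv s:=\sum_{i=1}^3(x_i+y_i)\pmod6.$$
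If $T$ contains $cm$ copies of $e_1+e_2+e_3+e_7$, then $0\le c\le1$ and
$$c\le x_i<c+2,\qquad y_i\in\{0,1\},\qquad c\le z<c+4.$$
If $c>0$, then $x_i\in\{1,2\}$, so $x_i+y_i=2$ for each $i$ and $s=6$. This is impossible, since $1\le z\le4$. Hence $c=0$. Now $x_i=y_i\in\{0,1\}$, so $s=2(x_1+x_2+x_3)\in\{0,4\}$, while $0\le z\le3$. Therefore $s=z=0$, and $T$ is empty.
\end{proof}

\section{Disproof of Conjecture~\ref{conj:NS}}\label{sec:narkiewicz}

The first Narkiewicz constant appears in the asymptotic count of algebraic integers with unique factorization; see \cite[Definition~6.2.1 and Theorem~9.3.2]{GHK06}. A nonempty sequence with sum zero is a \emph{minimal} zero-sum sequence if all its proper subsequences are zero-sum free. For a nontrivial finite abelian group $G$, the constant $\Nark_1(G)$ is the largest $\ell$ for which there are nonzero $g_1,\ldots,g_\ell\in G$ such that $\{1,\ldots,\ell\}$ has exactly one partition into index sets of minimal zero-sum sequences. The deduction below is the one made in \cite[Corollary~4.1]{Wang26}.

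\begin{corollary}[Wang]
For each $r\ge5$, the difference $\Nark_1(G)-\sum_{i=1}^rn_i$ is unbounded above on the groups $G$ of rank $r$. Thus Conjecture~\ref{conj:NS} fails in each such rank.
\end{corollary}

\begin{proof}
Take a zero-sum free sequence $S$ of length $\dd(G)$ and append $-\sigma(S)$. The result is a minimal zero-sum sequence of $\DD(G)$ nonzero terms, so its only partition of the required kind has a single block. Hence $\Nark_1(G)\ge\DD(G)$, and Corollary~\ref{cor:unbounded} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP16}
F. Aguil\'o, M. A. Fiol and S. P\'erez,
\emph{The Dilating Method for Cayley digraphs on finite Abelian groups},
arXiv:1611.05404.

\bibitem{Elsholtz04}
C. Elsholtz,
\emph{Lower bounds for multidimensional zero sums},
Combinatorica \textbf{24} (2004), 351--358.

\bibitem{vEB69}
P. van Emde Boas,
\emph{A combinatorial problem on finite abelian groups II},
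Report ZW-1969-007, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{GG06}
W. Gao and A. Geroldinger,
\emph{Zero-sum problems in finite abelian groups: a survey},
Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{GGWZ26}
W. Gao, A. Geroldinger, G. Wang and X. Zeng,
\emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant},
arXiv:2611.24775.

\bibitem{GHK06}
A. Geroldinger and F. Halter-Koch,
\emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory},
Chapman \& Hall/CRC, Boca Raton, 2006.

\bibitem{GS92}
A. Geroldinger and R. Schneider,
\emph{On Davenport's constant},
J. Combin. Theory Ser. A \textbf{61} (1992), 147--152.

\bibitem{Liu26}
C. Liu,
\emph{Davenport constants with growing binary rank},
arXiv:2610.38447.

\bibitem{NS82}
W. Narkiewicz and J. \'Sliwa,
\emph{Finite abelian groups and factorization problems II},
Colloq. Math. \textbf{46} (1982), 115--122.

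\bibitem{Olson69}
J. E. Olson,
\emph{A combinatorial problem on finite Abelian groups I, II},
J. Number Theory \textbf{1} (1969), 8--10 and 195--199.

\bibitem{PRT26}
C. G. Pop, G. C. Rad and G. C. \c{T}urca\c{s},
\emph{Integral zero-sum incidence identities and Davenport constants in rank three},
arXiv:2611.20197.

\bibitem{Rogers63}
K. Rogers,
\emph{A combinatorial problem in Abelian groups},
Proc. Cambridge Philos. Soc. \textbf{59} (1963), 559--562.

\bibitem{Wang26}
G. Wang,
\emph{Disproving conjectures on the Davenport and Narkiewicz constants},
arXiv:2609.29878.

\end{thebibliography}

\end{document}
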